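\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\bfseries}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\dout}{d_{out}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}

\title{Optimal Approximation Ratios for Shortest Paths in \\ Broadcast CONGEST Networks of Diameter 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the approximation of distances in directed unweighted graphs in the Broadcast CONGEST model when the underlying network has diameter $1$. Chechik and Mukhtar showed that in this setting two rounds give a $3$-approximation for the all-pairs shortest path (APSP) problem.

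We show that in the same two rounds every vertex can deterministically compute a $2$-approximation of all the distances from it and to it. This ratio is optimal: any smaller one requires $\Omega(\sqrt{n}/\log n)$ rounds, even with randomization. If every vertex has to estimate the distances between all pairs, then the same lower bound holds for every ratio below $3$. We match both bounds up to a factor of $O(\sqrt{\log n}\,)$ by an algorithm with additive error $1$. Together with nearly linear bounds for the smallest ratios, this determines the complexity of both versions of APSP for every ratio, up to that factor.

For the single-source problem, we obtain a $(1+\epsilon)$-approximation in $\lceil 2/\epsilon\rceil$ rounds, and we show that $\Omega(1/\epsilon)$ rounds are needed as long as $1/\epsilon = O(\log n/\log\log n)$.
\end{abstract}

\section{Introduction}

Computing distances is among the basic tasks of a distributed network. This paper asks how accurately it can be done, and in how many rounds, when the input is a directed graph in which every two vertices are adjacent.

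We work in the Broadcast CONGEST model, the broadcast variant of the CONGEST model \cite{Peleg00}. The input is a directed unweighted graph $G$ on $n$ vertices. Its vertices are the processors, and the links of the network are its edges, which carry messages in both directions. The diameter of this undirected network is denoted by $D$. A vertex starts out knowing its own $O(\log n)$-bit identifier, the identifiers of its neighbors, and the directions of the edges that touch it. In every round, it sends a single message of $O(\log n)$ bits, which all of its neighbors receive. Only the rounds are counted; local computation is free.

An $\alpha$-approximation of a distance $d$ is a value $\hat d$ with $d \le \hat d \le \alpha d$. In the single-source shortest path (SSSP) problem, each vertex estimates its distance from a designated source. The all-pairs shortest path (APSP) problem has two versions. In the usual one, which we call \emph{local}, each vertex estimates the distances from it and to it. In the \emph{global} version, each vertex estimates the distance between every ordered pair of vertices.

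\subparagraph{Related Work}

Directed SSSP can be solved exactly in $\tilde O(\sqrt n\,D^{1/4}+D)$ rounds \cite{CM20} (see also \cite{FN18}). Das Sarma et al.\ \cite{DasSarma11} proved polynomial lower bounds for reachability that apply already when $D=3$. Chechik and Mukhtar \cite{CM19} showed that for $D=2$, single-source reachability requires $\Omega(\sqrt{n/\log n}\,)$ rounds and SSSP requires $\Omega(\sqrt n\,)$ rounds.

The same paper, which is the closest to ours, found that the case $D=1$ is very different. There, all-pairs reachability takes one round, and a deterministic two-round algorithm gives a $3$-approximation for global APSP. The authors also observed that a ratio below $2$ for global APSP requires $\Omega(n/\log n)$ rounds. This left open the ratios between $2$ and $3$ for the global version, and all the ratios below $3$ for local APSP and for SSSP. To our knowledge, $3$ has remained the best constant-round ratio for each of these problems.

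\subparagraph{Our Results}

All of our results are for $D=1$. The main one is that the best ratio for local APSP in a constant number of rounds is exactly $2$. We give a deterministic two-round algorithm with this ratio (Corollary~\ref{cor:two}), and we prove that every smaller ratio requires $\Omega(\sqrt n/\log n)$ rounds, even for randomized algorithms (Corollary~\ref{cor:sqrt}).

The algorithm also improves the global guarantee of \cite{CM19} from $3d$ to $2d+1$, and with $O(1/\epsilon)$ rounds it achieves $(1+\epsilon)d+2$. For $d=1$ these bounds are no better than $3$, and we show that this is unavoidable: for global APSP, every ratio below $3$ requires $\Omega(\sqrt n/\log n)$ rounds. Both lower bounds are nearly tight, since global APSP can be solved with additive error $1$ in $O(\sqrt{n/\log n}\,)$ expected rounds (Corollary~\ref{cor:plusone}). Finally, a ratio below $3/2$ for local APSP requires $\Omega(n/\log n)$ rounds (Corollary~\ref{cor:linear}), which is enough time to broadcast the whole graph. The resulting round complexities are as follows.

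\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
Ratio & Local APSP & Global APSP \\ \hline
$\alpha\ge 3$ & $2$ rounds suffice \cite{CM19} & $2$ rounds suffice \cite{CM19} \\
$2\le\alpha<3$ & $2$ rounds suffice & $\Omega(\sqrt n/\log n)$ and $O(\sqrt{n/\log n}\,)$ \\
$3/2\le\alpha<2$ & $\Omega(\sqrt n/\log n)$ and $O(\sqrt{n/\log n}\,)$ & $\Theta(n/\log n)$ \cite{CM19} \\
$1\le\alpha<3/2$ & $\Theta(n/\log n)$ & $\Theta(n/\log n)$ \cite{CM19}
\end{tabular}
\end{center}

\noindent The two $O(\sqrt{n/\log n}\,)$ bounds use randomness, and we do not close the gap of $\sqrt{\log n}$ in those entries.

For SSSP, we give a deterministic $(1+2/r)$-approximation in $r$ rounds for every $r\ge2$ (Corollary~\ref{cor:sssp}). This trade-off is optimal up to a constant factor in the number of rounds for $r=O(\log n/\log\log n)$ (Corollary~\ref{cor:sssplb}). In particular, exact SSSP requires $\Omega(\log n/\log\log n)$ rounds, which separates it from reachability at diameter $1$, even without weights.

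\subparagraph{Further Related Work}

When $D=1$, our model is the broadcast version of the Congested Clique, restricted to inputs in which every pair is adjacent. For undirected weighted inputs in that model, a $(2+o(1))$-approximation for APSP takes $\tilde O(\sqrt n\,)$ rounds \cite{Nan14}, and a $(2-o(1))$-approximation takes $\tilde\Omega(n)$ rounds \cite{HP15}. Much faster approximations are known for undirected graphs if a vertex may send different messages to different vertices \cite{DP20,BCCDL24}.

Paths in tournaments have been studied in other models as well. Nickelsen and Tantau \cite{NT05} gave a logspace approximation scheme for shortest paths in tournaments and showed that the exact problem is NL-complete. Our SSSP results can be viewed as distributed counterparts of theirs. In the streaming model, Ghosh and Kuchlous \cite{GK24} solved reachability in tournaments in one pass and near-linear space, and proved that one pass needs quadratic space for exact distances. Recent work characterizes the problems that are determined by the degree sequence \cite{GKMM26}, and computes connectivity certificates for graphs of small independence number \cite{CCLT26}.

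\section{Preliminaries}

Throughout, $G=(V,E)$ is a directed graph on $n\ge16$ vertices with underlying diameter $1$. It has no loops or parallel edges, but anti-parallel edges are allowed. If there are none, $G$ is a \emph{tournament}. We write $N_{out}(v)$ and $N_{in}(v)$ for the sets of out-neighbors and in-neighbors of $v$, and $\dout(v)$ for its out-degree. The distance from $x$ to $y$ in a graph $H$ is $d(x,y,H)$, which is $\infty$ if there is no path, and $d(x,y)$ stands for $d(x,y,G)$. Logarithms are binary.

Since $D=1$, each vertex knows $V$ and hears every message. We call a piece of information \emph{public} if all the vertices know it. In $O(1+b/\log n)$ rounds, every vertex can make $b$ bits public. In particular, $G$ can be made public in $O(n/\log n)$ rounds. Reversing all the edges of $G$ preserves the underlying diameter, so any of our algorithms can also be run on the reversed graph.

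Randomized algorithms use private coins. Our lower bounds apply to algorithms whose outputs are all correct with probability at least $2/3$. By Markov's inequality, they also apply, up to a constant factor, to the expected running time of algorithms that never err.

The following fact is a form of Landau's argument on kings in tournaments \cite{Landau53}. It also underlies the approximation algorithm of \cite{CM19}, where it appears as Claim~4.2.

\begin{claim}\label{claim:king}
If $\dout(x)\ge\dout(y)$, then $d(x,y)\le2$.
\end{claim}

\begin{proof}
If $d(x,y)>2$, then the set $\{x\}\cup N_{out}(x)$ contains neither $y$ nor an in-neighbor of $y$. Hence $y$ has an edge to each of its $\dout(x)+1$ members.
\end{proof}

Section~\ref{sec:fast} presents the two-round algorithm and its extension to more rounds. Section~\ref{sec:additive} presents the algorithm with additive error $1$, and Section~\ref{sec:lower} contains the lower bounds.

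\section{A 2-Approximation for APSP in Two Rounds}\label{sec:fast}

In this section we improve the ratio of \cite{CM19} without adding a round. In their algorithm, each vertex announces the largest out-degree among its out-neighbors, and the estimate pays for one detour of length $2$ (Claim~\ref{claim:king}) per edge of a shortest path. We let each vertex also announce the \emph{smallest} out-degree among its \emph{in}-neighbors. One detour then accounts for two consecutive edges.

We describe the algorithm for any number $r\ge2$ of rounds. Let $h=r-1$. For $v\in V$ and $0\le j\le h$, define
\[
\hi_j(v)=\max\{\dout(u)\mid d(v,u)\le j\},\qquad
\lo_j(v)=\min\{\dout(u)\mid d(u,v)\le j\}.
\]

\begin{claim}\label{claim:hilo}
All of these values can be made public in $r$ rounds, using messages of $2\lceil\log n\rceil$ bits.
\end{claim}

\begin{proof}
In round $j+1$, the vertex $v$ broadcasts $\hi_j(v)$ and $\lo_j(v)$. For $j=0$, both equal $\dout(v)$. For $j\ge1$, the first is the maximum of $\hi_{j-1}$ over $\{v\}\cup N_{out}(v)$, and the second is the minimum of $\lo_{j-1}$ over $\{v\}\cup N_{in}(v)$. Thus $v$ can compute them from the messages of the previous round.
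\end{proof}

These values define a public weighted directed graph $H$ on $V$. For $u\ne v$, the graph $H$ has the edge $(u,v)$ if $\hi_i(u)\ge\lo_j(v)$ for some $i,j\in\{0,\dots,h\}$. The weight of this edge is the minimum of $i+j+2$ over all such $i$ and $j$.

\begin{lemma}\label{lem:H}
For all $x,y\in V$ we have $d(x,y,H)\ge d(x,y)$. If $d=d(x,y)$ is finite, then $d(x,y,H)\le d+2\lceil d/(2h)\rceil$.
\end{lemma}

\begin{proof}
Suppose that $\hi_i(u)\ge\lo_j(v)$. Then there are vertices $u'$ and $v'$ with $d(u,u')\le i$, $d(v',v)\le j$ and $\dout(u')\ge\dout(v')$. By Claim~\ref{claim:king}, $d(u,v)\le i+2+j$. So no edge of $H$ weighs less than the distance in $G$ between its endpoints, which gives the first statement.

For the second, cut a shortest path from $x$ to $y$ into $\lceil d/(2h)\rceil$ pieces of at most $2h$ edges each. Consider a piece from $u$ to $v$, and write its length as $i+j$ with $0\le i,j\le h$. The vertex $z$ that comes $i$ steps after $u$ on this piece satisfies $\hi_i(u)\ge\dout(z)\ge\lo_j(v)$. Hence $H$ has an edge $(u,v)$ of weight at most $i+j+2$. Summing over the pieces gives the bound.
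\end{proof}

Every vertex can use $d(x,y,H)$ as an estimate for $d(x,y)$. The vertices $x$ and $y$ can do better, because they know their own edges. For $x\ne y$, they respectively output
\[
1+\min_{z\in N_{out}(x)}d(z,y,H)\qquad\text{and}\qquad 1+\min_{z\in N_{in}(y)}d(x,z,H),
\]
where an empty minimum is $\infty$. By Lemma~\ref{lem:H}, both values are at least $d=d(x,y)$. If $d$ is finite, take $z$ to be the second vertex of a shortest path in the first expression, and the second to last vertex in the other. This shows that both values are at most
\begin{equation}\label{eq:local}
d+2\left\lceil\frac{d-1}{2h}\right\rceil .
\end{equation}
For $h=1$ this is at most $2d$, and the global estimate is at most $d+2\lceil d/2\rceil\le 2d+1$. We have therefore proved our main upper bound.

\begin{corollary}\label{cor:two}
For $D=1$, a deterministic two-round algorithm gives a $2$-approximation for local APSP. It also solves global APSP with estimates that satisfy $d\le\hat d\le2d+1$. For every $r\ge2$, global APSP can be solved deterministically in $r$ rounds with $d\le\hat d\le\left(1+\frac1{r-1}\right)d+2$.
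\end{corollary}

With a single source, the short distances can be computed exactly, and this removes the additive term.

\begin{corollary}\label{cor:sssp}
For $D=1$ and every $r\ge2$, a deterministic $r$-round algorithm gives a $(1+2/r)$-approximation for SSSP.
\end{corollary}

\begin{proof}
Run a breadth-first search from the source $s$ alongside the above algorithm: the vertices at distance $j-1$ from $s$ announce themselves in round $j$. After $r$ rounds, every vertex at distance at most $r$ knows its distance. Every other vertex $y$ outputs its local estimate of $d=d(s,y)$.

Suppose that $r<d<\infty$, and let $q=\lceil(d-1)/(2h)\rceil$. By (\ref{eq:local}), the error is at most $2q$, so it suffices to show that $d\ge qr$. This is clear if $q=1$. If $q\ge2$, then $d\ge2h(q-1)+2=qr+(h-1)(q-2)\ge qr$.
\end{proof}

\section{APSP with Additive Error 1}\label{sec:additive}

In this section we solve global APSP with additive error $1$ in $O(\sqrt{n/\log n}\,)$ expected rounds. The plan follows the additive approximations for undirected graphs of \cite{ACIM99,DHZ00}: compute exact distances for a small set of vertices, and list the edges that this set does not take care of. We begin with the first task.

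\subsection{Exact Distances from Many Sources}

The next lemma runs many searches at once. It staggers their starting times, as was done for undirected graphs in \cite{HW12,PRT12}. Here the order comes from the out-degrees, and we start about $\log n$ searches together.

\begin{lemma}\label{lem:bfs}
Given a public set $S\subseteq V$ and a public integer $L\ge1$, all the distances $d(w,v)$ with $w\in S$, $v\in V$ and $d(w,v)\le L$ can be made public deterministically in $O(|S|/\log n+L)$ rounds.
\end{lemma}

\begin{proof}
First make the out-degrees public. Sort $S$ by non-increasing out-degree, breaking ties by identifiers, and cut the sorted list into $m=\lceil|S|/\lceil\log n\rceil\rceil$ batches $S_1,\dots,S_m$ of size at most $\lceil\log n\rceil$. We use the following schedule: for $w\in S_i$ and $d(w,v)\le L$, the vertex $v$ announces $w$ in round $3i+d(w,v)$.

The vertices can follow this schedule. A source $w\in S_i$ announces itself in round $3i$. Any other vertex announces $w$ one round after the first announcement of $w$ by one of its in-neighbors, unless this would be later than round $3i+L$. By induction on the distance from $w$, these are the prescribed rounds.

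It remains to bound the size of a message. Suppose that $v$ announces $w\in S_i$ and $w'\in S_j$, where $i<j$. Claim~\ref{claim:king} gives $d(w,w')\le2$, and so
\[
3i+d(w,v)\le3i+2+d(w',v)<3j+d(w',v).
\]
Thus, the sources that $v$ announces in one round all belong to one batch. They can be described by the index of the batch and a vector of $\lceil\log n\rceil$ bits. The process ends by round $3m+L$, and every vertex reads $d(w,v)$ from the round in which $v$ announced $w$.
\end{proof}

Longer distances can be assembled from short ones, given a set that meets all long shortest paths \cite{UY91}. A random set would cost an extra logarithmic factor. We instead build one from degree thresholds, which are essentially those used in \cite{CM19}.

\begin{lemma}\label{lem:levels}
In two rounds, one can deterministically make public a function $\lambda:V\to\{0,1,2,\dots\}$ such that
\begin{enumerate}
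\item[(a)] $\lambda(v)\le\lambda(u)+1$ for every edge $(u,v)$, and
\item[(b)] $d(x,y)\le5$ whenever $\lambda(y)\le\lambda(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Claim~\ref{claim:hilo}, two rounds make $\dout$ and $\hi_1$ public. Let $t_0$ be the minimum out-degree. As long as $t_i$ is below the maximum out-degree, let $M_i=\max\{\hi_1(u)\mid\dout(u)\le t_i\}$. Set $t_{i+1}=M_i$ if $M_i>t_i$, and otherwise let $t_{i+1}$ be the smallest out-degree greater than $t_i$. Define $\lambda(v)$ as the least $i$ with $\dout(v)\le t_i$.

For (a), let $i=\lambda(u)$. If $t_i$ is the maximum out-degree, then $\lambda(v)\le i$. Otherwise $\dout(v)\le\hi_1(u)\le M_i\le t_{i+1}$.

For (b), let $i=\lambda(x)$. We first show that $x$ reaches a vertex of out-degree $t_i$ in at most three steps. If $i=0$ or $M_{i-1}\le t_{i-1}$, then $x$ itself has out-degree $t_i$. Otherwise there is an edge $(u,v)$ with $\dout(u)\le t_{i-1}<\dout(x)$ and $\dout(v)=t_i$, and $d(x,u)\le2$ by Claim~\ref{claim:king}. Since $\dout(y)\le t_i$, the same claim shows that two more steps lead to $y$.
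\end{proof}

\begin{lemma}\label{lem:exact}
Given a public set $S\subseteq V$, all the distances $d(w,v)$ and $d(v,w)$ with $w\in S$ and $v\in V$ can be made public deterministically in $O(|S|/\log n+\sqrt{n/\log n}\,)$ rounds.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\sqrt{n/\log n}\,\rceil$. Partition $V$ into $\ell$ classes according to $\lambda(v)\bmod\ell$, and let $R$ be the first class of minimum size. Then $R$ is public and $|R|\le n/\ell$.

Consider a shortest path $v_0,\dots,v_{6\ell}$. Since $d(v_j,v_{j+6})=6$, property (b) gives $\lambda(v_{j+6})>\lambda(v_j)$, and so $\lambda(v_{6\ell})\ge\lambda(v_0)+\ell$. By property (a), each of the values $\lambda(v_0)+1,\dots,\lambda(v_0)+\ell$ is attained on $v_1,\dots,v_{6\ell}$. One of these vertices is therefore in $R$. It follows that every shortest path that starts in $S$ splits into pieces of at most $6\ell$ edges, each of which starts in $S\cup R$.

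Apply Lemma~\ref{lem:bfs} to $S\cup R$ with $L=6\ell$, and view each distance $d(w,v)$ that it reveals as an edge $(w,v)$ of that weight. By the previous paragraph, distances from $S$ in this public weighted graph equal those in $G$. The number of rounds is $O((|S|+n/\ell)/\log n+\ell)$, as required. For the distances to $S$, repeat the procedure on the reversed graph.
\end{proof}

\subsection{Bypassing Most of the Edges}

We say that a set $C\subseteq V$ \emph{bypasses} an edge $(x,y)$ if $(x,w),(w,y)\in E$ for some $w\in C$. The next lemma shows that a small random set bypasses all but a few edges.

\begin{lemma}\label{lem:sample}
Let $W\subseteq V$, and let $C$ contain each vertex of $W$ independently with probability $p>0$. The expected number of edges inside $W$ that $C$ does not bypass is at most $2|W|/p$.
\end{lemma}

\begin{proof}
Fix $x\in W$ and let $U=N_{out}(x)\cap W$. For $y\in U$, let $c(y)=|N_{in}(y)\cap U|$. The edge $(x,y)$ is not bypassed with probability $(1-p)^{c(y)}$. List $U$ as $y_1,y_2,\dots$ in non-decreasing order of $c$. The vertices $y_1,\dots,y_i$ span at least $i(i-1)/2$ edges, so $c(y_i)\ge(i-1)/2$. The expected number of edges from $x$ to $W$ that are not bypassed is thus at most
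\[
\sum_{i\ge1}(1-p)^{(i-1)/2}=\frac1{1-\sqrt{1-p}}\le\frac2p .
\]
Summing over $x$ completes the proof.
\end{proof}

The remaining edges may be spread unevenly, and a vertex that touches many of them cannot list them quickly. We deal with such vertices by repeating the sampling on them.

\begin{lemma}\label{lem:cover}
In $O(\sqrt{n/\log n}\,)$ expected rounds, one can make public a set $S$ of $O(\sqrt{n\log n}\,)$ vertices and a set $F\subseteq E$ such that $S$ bypasses every edge of $E\setminus F$. The algorithm never errs.
\end{lemma}

\begin{proof}
We maintain public sets $W$, $S$ and $F$, starting from $W=V$ and $S=F=\varnothing$. The invariant is that every edge with an endpoint outside $W$ belongs to $F$ or is bypassed by $S$. While $m=|W|$ exceeds $\log n$, we set $p=\sqrt{(\log n)/m}$ and perform the following phase.
\begin{enumerate}
\item Each vertex of $W$ joins a set $C$ with probability $p$ and announces its choice. If $|C|>4pm$, the phase is restarted.
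\item For each $w\in C$, each $v\in W$ broadcasts two bits telling whether $(v,w)$ and $(w,v)$ are edges. Call an edge inside $W$ \emph{open} if $C$ does not bypass it. Every vertex of $W$ now knows which of its edges are open, and broadcasts their number. If there are more than $8m/p$ open edges in total, the phase is restarted.
\item Each vertex of $W$ that touches at most $32/p$ open edges broadcasts them and leaves $W$. These edges are added to $F$, and $C$ is added to $S$.
\end{enumerate}
Each phase preserves the invariant. Once $|W|\le\log n$, the edges inside $W$ are broadcast in $O(1)$ rounds and added to $F$. At this point $S$ bypasses all of $E\setminus F$.

An attempt at a phase takes $O(1+pm/\log n+1/p)=O(\sqrt{m/\log n}\,)$ rounds. By Markov's inequality and Lemma~\ref{lem:sample}, each of the two conditions for a restart holds with probability at most $1/4$, so the expected number of attempts is at most $2$. In a completed phase the open edges have at most $16m/p$ endpoints, counted with multiplicity, and hence at most $m/2$ vertices stay in $W$. Thus $m\le n/2^i$ in phase $i=0,1,2,\dots$. The expected number of rounds is $\sum_iO(\sqrt{2^{-i}n/\log n}\,)=O(\sqrt{n/\log n}\,)$, and $|S|\le\sum_i4\sqrt{2^{-i}n\log n}=O(\sqrt{n\log n}\,)$.
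\end{proof}

The algorithm computes $S$ and $F$ by Lemma~\ref{lem:cover}, and then applies Lemma~\ref{lem:exact} to $S$ in $O(\sqrt{n/\log n}\,)$ more rounds. For all $x,y\in V$, every vertex outputs
\[
\hat d(x,y)=\min\Big\{d\big(x,y,(V,F)\big),\ \min_{w\in S}\big(d(x,w)+d(w,y)\big)\Big\}.
\]
This value is never below $d(x,y)$. If a shortest path from $x$ to $y$ lies in $F$, the estimate is exact. If such a path has an edge outside $F$, then that edge can be replaced by two edges through some $w\in S$, and so $d(x,w)+d(w,y)\le d(x,y)+1$. For $d\ge1$ we have $d+1\le2d$. For $d\ge2$ we have $d+1\le3d/2$, and a distance of $1$ is known to both of its endpoints from the start. This yields the next corollary.

\begin{corollary}\label{cor:plusone}
For $D=1$, there is a randomized algorithm that runs in $O(\sqrt{n/\log n}\,)$ expected rounds and always solves global APSP with $d\le\hat d\le d+1$. In particular, it gives a $2$-approximation for global APSP and a $3/2$-approximation for local APSP.
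\end{corollary}

\subsection{A Note About Randomness}

For the ratio $2$ in the global version, randomness can be avoided at the price of a factor of $\sqrt{\log n}$.

\begin{lemma}
For $D=1$, a deterministic algorithm gives a $2$-approximation for global APSP in $O(\sqrt n\,)$ rounds.
\end{lemma}

\begin{proof}
Split $V$, by identifiers, into $O(\sqrt n/\log n)$ groups of size $O(\sqrt n\log n)$. Make all the edges inside the groups public, which takes $O(\sqrt n\,)$ rounds. Each vertex $x$ then handles each group as follows. Let $U$ be the set of its out-neighbors in the group. While $U\ne\varnothing$, it picks $w\in U$ with at least $(|U|-1)/2$ out-neighbors in $U$, broadcasts the edge $(x,w)$, and deletes $w$ and its out-neighbors from $U$. Such a vertex $w$ exists by averaging.

Each step at least halves $U$, so $x$ broadcasts $O(\log n)$ edges per group and $O(\sqrt n\,)$ edges in total. For every edge $(x,y)$ of $G$, the public edges now contain a path of length at most $2$ from $x$ to $y$. Distances in the subgraph that they form are therefore $2$-approximations.
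\end{proof}

\section{Lower Bounds for Networks of Diameter 1}\label{sec:lower}

In this section we prove the lower bounds. They all hold even when the input is a tournament.

A \emph{layered tournament} is given by disjoint layers $V_0,V_1,\dots$, a tournament on each layer, and a set of \emph{forward} edges, each going from some $V_i$ to $V_{i+1}$. Every other pair of vertices in different layers is joined by a \emph{backward} edge, directed from the higher layer to the lower one. Backward edges were used in a similar way for the hardness result of \cite{NT05}.

\begin{claim}\label{claim:layers}
In a layered tournament, a path from $V_i$ to $V_j$, where $i<j$, has at least $j-i$ forward edges. If it has at most $j-i+1$ edges, then none of them is backward.
\end{claim}

\begin{proof}
Only forward edges increase the index of the layer, and they increase it by one. A path with a backward edge thus needs at least $j-i+1$ forward edges in addition to it.
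\end{proof}

We use the standard simulation of a distributed algorithm by a communication protocol \cite{FHW12,DKO14}. The identifiers are fixed in advance.

\begin{claim}\label{claim:sim}
Suppose that the vertices are divided among several players, and that each player knows all the edges that touch its vertices. Then a $T$-round algorithm can be simulated on a shared blackboard with $O(Tn\log n)$ bits, in $T$ rounds in which the players speak in any fixed order. At the end, each player knows the outputs of its vertices.
\end{claim}

\begin{proof}
In round $t$, each player writes the round-$t$ messages of its vertices. These depend only on their inputs, their coins and the messages of earlier rounds.
\end{proof}

\subsection{The All-Pairs Shortest Path Problem}

We reduce from set disjointness. Here Alice and Bob hold subsets $A$ and $B$ of a set $I$, and must decide whether $A\cap B=\varnothing$. Any protocol that succeeds with probability at least $2/3$ on every input communicates $\Omega(|I|)$ bits \cite{KS92,Raz92}.

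Our set $I$ is the edge set of a dense bipartite graph without $4$-cycles. Such graphs are a familiar source of lower bounds for distance oracles \cite{TZ05} and for subgraph detection \cite{DKO14}. The difficulty in a tournament is that the edges inside the layers create short detours. We orient these edges according to the inputs so that the relevant detours disappear.

\paragraph{The Family $\boldsymbol{G(A,B)}$.}
Let $n$ be large, and choose a prime $q$ with $\sqrt n/4\le q\le\sqrt n/2$. Let $P=\mathbb F_q^2$, let $\mathcal L$ be the set of the $q^2$ non-vertical lines in this plane, and let $I=\{(p,\ell)\in P\times\mathcal L\mid p\in\ell\}$. Then $|I|=q^3=\Omega(n^{3/2})$. For $X\subseteq I$, we define two tournaments:
\begin{itemize}
\item[--] $T_P(X)$, on $P$, has the edge $(u,p)$ whenever $(u,\ell)\in X$ and $(p,\ell)\in I\setminus X$ for some line $\ell$.
\item[--] $T_{\mathcal L}(X)$, on $\mathcal L$, has the edge $(\ell,\ell')$ whenever $(p,\ell)\in I\setminus X$ and $(p,\ell')\in X$ for some point $p$.
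\end{itemize}
Two points lie on at most one common line and two lines share at most one point, so no pair receives both directions. Pairs that receive no direction are oriented according to a fixed order.

For $A,B\subseteq I$, let $G(A,B)$ be the layered tournament with the following four layers:
\begin{itemize}
\item[--] $V_0=\{\bar p\mid p\in P\}$ is a copy of $P$, and it carries a copy of $T_P(I\setminus A)$.
\item[--] $V_1=P$ carries $T_P(B)$.
\item[--] $V_2=\mathcal L$ carries $T_{\mathcal L}(B)$.
\item[--] $V_3$ consists of $n-3q^2\ge1$ further vertices, and it carries a fixed tournament.
\end{itemize}
The forward edges are $(\bar p,p)$ for all $p\in P$, and $(p,\ell)$ for all $(p,\ell)\in B$.

\begin{lemma}\label{lem:gap}
For every $(p,\ell)\in I$, the following hold in $G(A,B)$.
\begin{enumerate}
\item[(a)] If $(p,\ell)\in B$, then $d(p,\ell)=1$ and $d(\bar p,\ell)=2$.
\item[(b)] If $(p,\ell)\notin B$, then $d(p,\ell)\ge3$.
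\item[(c)] If $A\cap B=\varnothing$ and $(p,\ell)\in A$, then $d(\bar p,\ell)\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition and Claim~\ref{claim:layers}.

For (b), note first that $(p,\ell)$ is not an edge. By Claim~\ref{claim:layers}, the middle vertex of a path of length $2$ from $p$ to $\ell$ must be a point or a line. If it is a point $u$, then $(u,\ell)\in B$. But then $T_P(B)$ contains $(u,p)$, and so it does not contain $(p,u)$. If it is a line $\ell'$, then $(p,\ell')\in B$. But then $T_{\mathcal L}(B)$ contains $(\ell,\ell')$, and so it does not contain $(\ell',\ell)$. In both cases the path does not exist.

For (c), suppose that there is a path of length at most $3$ from $\bar p$ to $\ell$. By Claim~\ref{claim:layers}, it has at least two forward edges and no backward edge. If its first edge is forward, then that edge is $(\bar p,p)$ and $d(p,\ell)\le2$. This contradicts (b), because $(p,\ell)\notin B$. So the path is $\bar p,\bar u,u,\ell$ for some point $u$ with $(u,\ell)\in B$. As $A$ and $B$ are disjoint, we have $(u,\ell)\in I\setminus A$, whereas $(p,\ell)\in A$. Hence $T_P(I\setminus A)$ contains $(u,p)$, and $(\bar p,\bar u)$ is not an edge, which is a contradiction.
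\end{proof}

\begin{corollary}\label{cor:sqrt}
For $D=1$, every (possibly randomized) algorithm that achieves a ratio $\alpha<2$ for local APSP, or a ratio $\alpha<3$ for global APSP, requires $\Omega(\sqrt n/\log n)$ rounds.
\end{corollary}

\begin{proof}
Give $V_0\cup V_3$ to Alice and $V_1\cup V_2$ to Bob. The edges among Alice's vertices depend only on $A$, those among Bob's vertices depend only on $B$, and the edges between the two sides are fixed. By Claim~\ref{claim:sim}, the players can simulate a $T$-round algorithm on $G(A,B)$ with $O(Tn\log n)$ bits.

For local APSP, Alice declares that the sets intersect if and only if, for some $(p,\ell)\in A$, the vertex $\bar p$ estimates $d(\bar p,\ell)$ by a value below $4$. Suppose that the estimates are correct. If $(p,\ell)\in A\cap B$, then this estimate is at most $2\alpha<4$ by Lemma~\ref{lem:gap}(a). If the sets are disjoint, then all these estimates are at least $4$ by Lemma~\ref{lem:gap}(c).

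For global APSP, Alice looks at the output of a fixed vertex of $V_3$. She declares that the sets intersect if and only if its estimate of $d(p,\ell)$ is below $3$ for some $(p,\ell)\in A$. This is correct by parts (a) and (b) of Lemma~\ref{lem:gap}.

In both cases the players solve set disjointness on $I$, and so $Tn\log n=\Omega(n^{3/2})$.
\end{proof}

For smaller ratios the detours do no harm, and a simpler construction gives a stronger bound. The global part of the next statement was observed in \cite{CM19} by a counting argument.

\begin{corollary}\label{cor:linear}
For $D=1$, every (possibly randomized) algorithm that achieves a ratio $\alpha<3/2$ for local APSP, or a ratio $\alpha<2$ for global APSP, requires $\Omega(n/\log n)$ rounds.
\end{corollary}

\begin{proof}
Modify the construction by taking $P$ and $\mathcal L$ to be arbitrary sets of size $\lfloor n/4\rfloor$, setting $I=P\times\mathcal L$, and placing a fixed tournament on every layer. If $(p,\ell)\in B$, then $d(p,\ell)=1$ and $d(\bar p,\ell)=2$. Otherwise $d(p,\ell)\ge2$ and, by Claim~\ref{claim:layers}, $d(\bar p,\ell)\ge3$. The previous proof now applies with the thresholds $3$ and $2$ in place of $4$ and $3$. It gives $Tn\log n=\Omega(|I|)=\Omega(n^2)$.
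\end{proof}

The proofs for local APSP use only the estimates of distances \emph{from} each vertex. By reversing all the edges, the bounds also hold if each vertex only has to estimate the distances \emph{to} it.

\subsection{The Single-Source Shortest Path Problem}

We now show that the trade-off of Corollary~\ref{cor:sssp} is tight for up to $\Theta(\log n/\log\log n)$ rounds. We rely on the set chasing intersection problem of Guruswami and Onak \cite{GO16}, and adapt their reduction to distances.

In this problem there are $2k$ players, and player $i$ holds a function $f_i$ from $[N]=\{1,\dots,N\}$ to subsets of $[N]$. For a set $Z$, write $f_i(Z)=\bigcup_{z\in Z}f_i(z)$. The players write on a blackboard for $k-1$ rounds, in the order $1,\dots,2k$ in each round. Player $2k$ must then decide whether the sets
\[
X=f_1(f_2(\cdots f_k(\{1\})\cdots))\qquad\text{and}\qquad Y=f_{k+1}(f_{k+2}(\cdots f_{2k}(\{1\})\cdots))
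\]
intersect.

\begin{lemma}[Guruswami and Onak \cite{GO16}]\label{lem:go}
For sufficiently large $N$ and $1<k\le\log N/\log\log N$, every private-coin protocol for this problem that errs with probability at most $1/10$ communicates $\Omega\big(N^{1+1/(2k)}/(k^{16}\log^{3/2}N)\big)$ bits.
\end{lemma}

\paragraph{The Family $\boldsymbol{G(f_1,\dots,f_{2k})}$.}
Let $N=\lfloor n/(4k)\rfloor$. Take $4k$ layers $V_0,\dots,V_{4k-1}$, each a copy of $[N]$, and put any remaining vertices in a last layer $V_{4k}$. Every layer carries a fixed tournament. The forward edges are as follows.
\begin{itemize}
\item[--] For $1\le j\le k$, there is an edge from $a\in V_{2j-2}$ to $b\in V_{2j-1}$ if $b\in f_{k+1-j}(a)$. These two layers belong to player $k+1-j$.
\item[--] For $k<j\le2k$, there is an edge from $a\in V_{2j-2}$ to $b\in V_{2j-1}$ if $a\in f_j(b)$. These two layers belong to player $j$.
\item[--] For $1\le j<2k$, each element of $V_{2j-1}$ has an edge to its copy in $V_{2j}$.
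\end{itemize}
The layer $V_{4k}$ belongs to player $1$. Let $s$ and $t$ be the copies of $1$ in $V_0$ and $V_{4k-1}$, respectively.

\begin{lemma}\label{lem:sssplb}
Let $n$ be sufficiently large and let $k$ be an integer with $2\le k\le\log n/(100\log\log n)$. For $D=1$, every (possibly randomized) algorithm that achieves the ratio $1+1/(4k)$ for SSSP requires at least $k$ rounds.
\end{lemma}

\begin{proof}
Consider $G(f_1,\dots,f_{2k})$ with the source $s$. The vertices of $V_{2k-1}$ that $s$ reaches by forward edges are the copies of the elements of $X$. The vertices of $V_{2k}$ that reach $t$ by forward edges are the copies of the elements of $Y$. By Claim~\ref{claim:layers}, $d(s,t)=4k-1$ if $X\cap Y\ne\varnothing$, and $d(s,t)\ge4k$ otherwise. Since $(1+\frac1{4k})(4k-1)<4k$, a correct output of $t$ distinguishes between the two cases.

Suppose that the algorithm takes at most $k-1$ rounds. Edges between vertices of different players are fixed, so Claim~\ref{claim:sim} applies. The vertex $t$ belongs to player $2k$. The players simulate a constant number of independent executions in parallel, and player $2k$ takes the majority of the resulting answers. This is a $(k-1)$-round protocol with error at most $1/10$. For large $n$ we have $N\ge\sqrt n$, so it communicates $O(kn\log n)=O(k^2N\log N)$ bits, and $k\le\log N/\log\log N$. Lemma~\ref{lem:go} now gives
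\[
N^{1/(2k)}=O(k^{18}\log^{5/2}N)=O(\log^{21}n).
\]
However, $N^{1/(2k)}\ge n^{1/(4k)}\ge\log^{25}n$, which is a contradiction for large $n$.
\end{proof}

Taking $k=\lfloor1/(4\epsilon)\rfloor$ in Lemma~\ref{lem:sssplb} and $r=\lceil2/\epsilon\rceil$ in Corollary~\ref{cor:sssp} gives our last result.

\begin{corollary}\label{cor:sssplb}
For $D=1$ and $8\le1/\epsilon\le\log n/(25\log\log n)$, the deterministic and the randomized round complexities of $(1+\epsilon)$-approximate SSSP are both $\Theta(1/\epsilon)$. In particular, exact SSSP requires $\Omega(\log n/\log\log n)$ rounds.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ACIM99}
Donald Aingworth, Chandra Chekuri, Piotr Indyk, and Rajeev Motwani.
Fast estimation of diameter and shortest paths (without matrix multiplication).
{\em SIAM Journal on Computing}, 28(4), 1999.

\bibitem{BCCDL24}
Hong Duc Bui, Shashwat Chandra, Yi-Jun Chang, Michal Dory, and Dean Leitersdorf.
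Improved all-pairs approximate shortest paths in Congested Clique.
arXiv:2405.02695, 2024.

\bibitem{CM19}
Shiri Chechik and Doron Mukhtar.
Reachability and shortest paths in the Broadcast CONGEST model.
arXiv:1910.05645, 2019. Preliminary version in {\em DISC}, pages 11:1--11:13, 2019.

\bibitem{CM20}
Shiri Chechik and Doron Mukhtar.
Single-source shortest paths in the CONGEST model with improved bound.
In {\em PODC}, pages 464--473, 2020.

\bibitem{CCLT26}
Ho-Lin Chen, Tsun-Ming Cheung, Peng-Ting Lin, and Meng-Tsung Tsai.
Independence-number parameterized space complexity for directed connectivity certificate.
arXiv:2602.12668, 2026.

\bibitem{DasSarma11}
Atish Das Sarma, Stephan Holzer, Liah Kor, Amos Korman, Danupon Nanongkai, Gopal Pandurangan, David Peleg, and Roger Wattenhofer.
Distributed verification and hardness of distributed approximation.
In {\em STOC}, pages 363--372, 2011.

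\bibitem{DHZ00}
Dorit Dor, Shay Halperin, and Uri Zwick.
All-pairs almost shortest paths.
{\em SIAM Journal on Computing}, 29(5), 2000.

\bibitem{DP20}
Michal Dory and Merav Parter.
Exponentially faster shortest paths in the Congested Clique.
arXiv:2003.03058, 2020.

\bibitem{DKO14}
Andrew Drucker, Fabian Kuhn, and Rotem Oshman.
On the power of the congested clique model.
In {\em PODC}, 2014.

\bibitem{FN18}
Sebastian Forster and Danupon Nanongkai.
A faster distributed single-source shortest paths algorithm.
In {\em FOCS}, pages 686--697, 2018.

\bibitem{FHW12}
Silvio Frischknecht, Stephan Holzer, and Roger Wattenhofer.
Networks cannot compute their diameter in sublinear time.
In {\em SODA}, 2012.

\bibitem{GK24}
Prantar Ghosh and Sahil Kuchlous.
New algorithms and lower bounds for streaming tournaments.
In {\em ESA}, 2024. arXiv:2405.05952.

\bibitem{GKMM26}
Prantar Ghosh, Sahil Kuchlous, Shravan Mehra, and Sagnik Mukhopadhyay.
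The power of the score sequence of a tournament.
arXiv:2607.15260, 2026.

\bibitem{GO16}
Venkatesan Guruswami and Krzysztof Onak.
Superlinear lower bounds for multipass graph processing.
{\em Algorithmica}, 76(3), 2016. arXiv:1212.6925.

\bibitem{HP15}
Stephan Holzer and Nathan Pinsker.
Approximation of distances and shortest paths in the broadcast congest clique.
In {\em OPODIS}, 2015. arXiv:1412.3445.

\bibitem{HW12}
Stephan Holzer and Roger Wattenhofer.
Optimal distributed all pairs shortest paths and applications.
In {\em PODC}, pages 355--364, 2012.

\bibitem{KS92}
Bala Kalyanasundaram and Georg Schnitger.
The probabilistic communication complexity of set intersection.
{\em SIAM Journal on Discrete Mathematics}, 5(4), 1992.

\bibitem{Landau53}
H.~G. Landau.
On dominance relations and the structure of animal societies: III. The condition for a score structure.
{\em Bulletin of Mathematical Biophysics}, 15, 1953.

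\bibitem{Nan14}
Danupon Nanongkai.
Distributed approximation algorithms for weighted shortest paths.
In {\em STOC}, pages 565--573, 2014.

\bibitem{NT05}
Arfst Nickelsen and Till Tantau.
The complexity of finding paths in graphs with bounded independence number.
{\em SIAM Journal on Computing}, 34(5), 2005.

\bibitem{Peleg00}
David Peleg.
{\em Distributed Computing: A Locality-Sensitive Approach}.
SIAM, 2000.

\bibitem{PRT12}
David Peleg, Liam Roditty, and Elad Tal.
Distributed algorithms for network diameter and girth.
In {\em ICALP}, 2012.

\bibitem{Raz92}
Alexander A. Razborov.
On the distributional complexity of disjointness.
{\em Theoretical Computer Science}, 106(2), 1992.

\bibitem{TZ05}
Mikkel Thorup and Uri Zwick.
Approximate distance oracles.
{\em Journal of the ACM}, 52(1), 2005.

\bibitem{UY91}
Jeffrey D. Ullman and Mihalis Yannakakis.
High-probability parallel transitive-closure algorithms.
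{\em SIAM Journal on Computing}, 20(1), 1991.

\end{thebibliography}

\end{document}
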